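\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\En}{\mathcal E}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}

\title[Tensorization of Riesz transforms]{Tensorization of Riesz transforms related to orthogonal expansions and Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $L^p$ bounds for Riesz transforms pass from factors to products, with constants independent of the number of factors. Let $L=L_1+\ldots+L_d$, where the $L_i$ act in separate variables and generate symmetric sub-Markovian semigroups with a carr\'e du champ. For $2<p<\infty$ the $L^p$ norm of the vector Riesz transform of $L$ is at most $C_p(1+K)$, where $K$ is the largest of the norms for the single factors. Neither curvature bounds nor locality nor kernel estimates are assumed. Analogous results hold for Riesz transforms and square functions of all orders. For orthogonal expansions of this kind, including the symmetrized Jacobi expansions, dimension-free estimates are thus reduced to dimension one.
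\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the conjugacy scheme for multi-dimensional orthogonal expansions due to Nowak and Stempak \cite{NS1,NS2}, together with the work of Langowski \cite{La}. In that scheme the `Laplacian' is a sum of one-dimensional operators, each factorized by means of a derivative, and the Riesz transforms are contractions on $L^2$ in every dimension. Langowski asked whether the symmetrized scheme also has a satisfactory $L^p$ theory, and showed that it does for one-dimensional Jacobi expansions. His tool, the Calder\'on-Zygmund theory, does not yield estimates uniform in the dimension. Yet such estimates have been a central goal of the subject since the theorems of Stein \cite{St2} and Meyer \cite{Me} for the Lebesgue and Gaussian measures.

Dimension-free bounds are known for Hermite, Laguerre and Jacobi expansions \cite{HRST,No,NSj}, for classes of orthogonal systems \cite{FSS,Wr2}, and for the discrete cube \cite{LP}. The proofs use either a special algebraic structure or a sign condition of curvature type, as in Bakry's theorem \cite{Ba}. In \cite{Wr2}, for instance, the commutator of the derivative with its adjoint must be nonnegative, which in the Jacobi case means $\alpha,\beta\ge-1/2$. Without such a condition, the closest result we know is due to Wr\'obel \cite{Wr1}: each \emph{single} Riesz transform on a product is controlled by its one-dimensional counterpart. For the full vector and $p>2$ this leaves a factor $\sqrt d$. For $1<p<2$ and local derivatives the problem was recently settled by Chen, Jiang, Li and Li \cite{CJLL}, following Ouyang, Spector and Stockdale \cite{OSS}: there a universal bound holds. No universal bound exists for $p>2$, see \cite{CCH}, and positive results in that range assume gradient estimates for the semigroup, see \cite{ACDH,CDLY}.

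Our aim is to show that for $p>2$ the dimension is never an obstruction. Whenever the Riesz transforms of the factors are bounded on $L^p$, the vector Riesz transform of the product is bounded on the same $L^p$, independently of the number of factors.

Let $L=L_1+\ldots+L_d$ act on a product $X_1\times\ldots\times X_d$, and let $D_i$ be a derivative associated with $L_i$. For a multi-index $\n$, let $D^{\n}$ be the product of the operators $L_i^{n_i/2}$ ($n_i$ even) and $D_iL_i^{(n_i-1)/2}$ ($n_i$ odd). If $L_i=\delta_i^*\delta_i$ and $D_i=\delta_i$, these are the interlaced derivatives $\ldots\delta\delta^*\delta$ of \cite{La}. In the symmetrized setting they are, up to sign, the powers of $D_i$. We study the following operators (see Section \ref{sec:prel} for precise definitions).
\begin{itemize}
\item[(i)] Vector Riesz transforms of order $N\ge1$,
$$
\R_N\colon f\mapsto \big(D^{\n}L^{-N/2}f\big)_{|\n|=N}.
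$$
\item[(ii)] Mixed square functions of orders $M\ge0$, $N\ge1$,
$$
\mathcal G_{M,N}\colon f\mapsto \big\|\big(\partial_t^MD^{\n}e^{-t\sqrt L}f\big)_{|\n|=N}\big\|_{L^2(t^{2M+2N-1}dt;\,\ell^2)}.
$$
\end{itemize}
The main result is Theorem \ref{thm:main}. It bounds these operators in terms of $p$, the orders, and $\max_i\|D_iL_i^{-1/2}\|_{p\to p}$ only. The factors may be diffusions, jump processes or mixtures of the two, with or without killing. In particular, differential-difference operators arising from symmetrization are covered whenever they generate sub-Markovian semigroups. The theorem comes from an inequality which needs no assumption on the Riesz transforms of the factors (Theorem \ref{thm:ros}):
$$
\Big\|\Big(\sum_i|D_if|^2\Big)^{1/2}\Big\|_p\le 2\Big\|\max_i|D_if|\Big\|_p+C_p\|L^{1/2}f\|_p,\qquad 2<p<\infty .
$$
This is an analogue for gradients of Rosenthal's inequality \cite{Ros}. It says that the gradient can be much larger than $L^{1/2}f$ only through a single coordinate.

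Here is the idea of the proof. Split the variables at random into two groups $x$ and $y$. It is enough to show that $|D_xf|$ and $|D_yf|$ are seldom large together. Since $D_x$ commutes with averaging in $y$, the function $|D_xf|$ is almost subharmonic in $y$. The defect at a given scale, once averaged at the same scale, is controlled by $L^{1/2}f$ for every Markov generator. The same is true with $x$ and $y$ interchanged. A stopping time argument then uses the independence of $x$ and $y$ to show that the set where both derivatives are large is much smaller than the set where one of them is large. Sharp functions adapted to a semigroup were used for Riesz transforms in \cite{ACDH}, under doubling and Poincar\'e inequalities. We also rely on Rota's dilation \cite{Rota} and on the good-$\lambda$ method \cite{Bu}.

Section \ref{sec:prel} contains the setting, the main results with applications, and the reduction of the proofs to two propositions. The martingale part of the argument is in Section \ref{sec:mart}. The gradient estimates are proved in Section \ref{sec:grad}.

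Functions are real-valued or take values in real separable Hilbert spaces, and $|\cdot|$ denotes the pointwise norm. Pointwise relations hold almost everywhere. Operator norms on $L^p$ refer to the action on $L^2\cap L^p$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending at most on $p$, and $C_p$ denotes such a constant.

\section{Preliminaries and statement of main results}\label{sec:prel}

Let $(X,\mu)$ be a standard $\sigma$-finite measure space. Let $L\ge0$ be self-adjoint on $L^2(\mu)$, with $e^{-tL}$ sub-Markovian. Put $\mathcal D=\Dom L^{1/2}$ and $\En(f,g)=\langle L^{1/2}f,L^{1/2}g\rangle$. We assume that $\En$ has a \emph{carr\'e du champ} \cite[Section I.4]{BH}. This is a positive symmetric bilinear map $\Gamma\colon\mathcal D\times\mathcal D\to L^1$ such that $\|\Gamma(f,f)\|_1\le\En(f,f)$ and
\begin{equation}\label{cdc}
2\int W\,\Gamma(f,g)\,d\mu=\En(Wf,g)+\En(Wg,f)-\En(W,fg)
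\end{equation}
for $f,g,W$ in the algebra $\mathcal D\cap L^\infty$. We write $\Gamma(f)=\Gamma(f,f)$. For example, $\Gamma(f)=|\nabla f|^2+\frac12Vf^2$ if $L=-\Delta+V$ with $V\ge0$. For a jump process with kernel $J$ one has $\Gamma(f)(x)=\frac12\int(f(x)-f(x'))^2J(x,dx')$.

\begin{defin}
A \emph{system} $(X,\mu,L,D)$ consists of an operator $L$ as above and a linear map $D\colon\mathcal D\to L^2(X;\mathcal H)$, $\mathcal H$ a Hilbert space, such that
$$
|Df|^2\le\Gamma(f),\qquad f\in\mathcal D .
$$
The system is \emph{local} if $\|Df\|_2^2=\En(f,f)$ and $Df=0$ on $\{f=0\}$ for all $f\in\mathcal D$. It is \emph{strict} if for some $\varepsilon>0$ we have $\|e^{-tL}\|_{r\to r}\le e^{-\varepsilon t}$ for all $t>0$ and $1\le r\le\infty$.
\end{defin}

The Riesz transform $DL^{-1/2}$ of a system is the $L^2$ contraction which vanishes on $\ker L$ and maps $L^{1/2}f$ to $Df$.

Given systems $(X_i,\mu_i,L_i,D_i)$, $i=1,\ldots,d$, we let $L_i$ and $D_i$ act in the $i$th variable on the product space, and put $R_i=D_iL_i^{-1/2}$. For $S\subset\{1,\ldots,d\}$ let $L_S=\sum_{i\in S}L_i$ and $D_S=(D_i)_{i\in S}$. These form a system on the whole product, with carr\'e du champ $\sum_{i\in S}\Gamma_i$. When $S$ contains all indices we write simply $L$ and $D$. With $\n\in\{0,1,\ldots\}^d$, $|\n|=N\ge1$, define
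$$
R^{\n}=\prod_{i\colon n_i\ \mathrm{odd}}R_i\ \prod_{i=1}^d\big(L_iL^{-1}\big)^{n_i/2}
$$
on $(\ker L)^\perp$, and $R^{\n}=0$ on $\ker L$. This is the meaning of $D^{\n}L^{-N/2}$. Accordingly, $\R_N=(R^{\n})_{|\n|=N}$ and
\begin{equation}\label{G}
\mathcal G_{M,N}f=\Big(\int_0^\infty\big|\R_N\big(t\sqrt L\big)^{M+N}e^{-t\sqrt L}f\big|^2\,\frac{dt}t\Big)^{1/2}.
\end{equation}

\begin{thm}\label{thm:main}
Let $2\le p<\infty$ and let $(X_i,\mu_i,L_i,D_i)$, $i=1,\ldots,d$, be systems with $K=\max_i\|R_i\|_{p\to p}<\infty$. Then, for $N\ge1$ and $M\ge0$,
$$
\|\R_Nf\|_p\le\big(C_p(1+K)\big)^N\|f\|_p,\qquad
\|\mathcal G_{M,N}f\|_p\le C_{p,M,N}(1+K)^N\|f\|_p .
$$
The constants depend neither on $d$ nor on the systems. If all the systems are local, then both estimates hold also for $1<p<2$, with $K$ replaced by $0$.
\end{thm}

If the measures $\mu_i$ are finite and $L_i1=0$, then functions of one variable show that $\|\R_1\|_{p\to p}\ge K$. So the hypothesis is necessary and the dependence on $K$ is optimal for $N=1$. For $p<2$ locality cannot be dropped, by Lamberton's example on the discrete cube, see \cite{LP}. In that range the case $N=1$ is the theorem of \cite{CJLL}, and we only add the passage to higher orders.

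\begin{thm}\label{thm:ros}
Let $2<p<\infty$. For any product of systems and $f\in\Dom L^{1/2}\cap L^p$,
$$
\|Df\|_p\le2\Big\|\max_i|D_if|\Big\|_p+C_p\|L^{1/2}f\|_p .
$$
\end{thm}

We shall use the following standard facts, valid for $1<p<\infty$ with constants independent of the semigroup.
\begin{itemize}
\item[(F1)] The maximal operator $g\mapsto\sup_{t\ge0}e^{-tL}|g|$ is bounded on $L^p$ \cite{St1,Co}.
\item[(F2)] If $\psi$ is holomorphic in the right half-plane and $|\psi(z)|\le C\min(|z|^c,|z|^{-c})$ there for some $c>0$, then the square functions $(\sum_{j\in\mathbb Z}|\psi(4^jt_0L)g|^2)^{1/2}$, $t_0>0$, and $(\int_0^\infty|\psi(tL)g|^2dt/t)^{1/2}$ are bounded on $L^p$. This follows from the functional calculus of \cite{Co}, see \cite{CDMY}.
\item[(F3)] A bounded linear operator from $L^p$ to $L^p(\mathcal H)$ extends to Hilbert space valued functions, with its norm multiplied by at most $C_p$ (Marcinkiewicz-Zygmund).
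\end{itemize}
The function $\sqrt{z+\varepsilon}-\sqrt z$ is the Laplace transform of a positive measure of mass $\sqrt\varepsilon$. Together with $\|(L+\varepsilon)^{-1/2}\|_{p\to p}\le\varepsilon^{-1/2}$ this gives
\begin{equation}\label{shift}
\big\|(L+\varepsilon)^{1/2}-L^{1/2}\big\|_{p\to p}\le\sqrt\varepsilon,\qquad
\big\|L^{1/2}(L+\varepsilon)^{-1/2}\big\|_{p\to p}\le2 .
\end{equation}
Replacing $L$ by $L+\varepsilon$ increases $\Gamma$, and so turns any system into a strict one with the same $D$.

We now give some applications. The first concerns the setting of \cite{La}. On $(-\pi,\pi)$ consider $d\mu_{\alpha,\beta}=|\sin\frac\theta2|^{2\alpha+1}(\cos\frac\theta2)^{2\beta+1}d\theta$ and
$$
\mathbb Df=f'+c\,f_{\rm odd},\qquad c(\theta)=a\cot\tfrac\theta2-b\tan\tfrac\theta2,\qquad a=\alpha+\tfrac12,\quad b=\beta+\tfrac12 .
$$
The symmetrized Jacobi operator is $\mathbb J=-\mathbb D^2+\lambda_0$, where $\lambda_0=(a+b)^2/4$. On $(-\pi,\pi)^d$ we let $\mathbb J_{(d)}$ be the sum of its copies in the $d$ variables.

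\begin{cor}\label{cor:symm}
Let $\alpha,\beta\ge-1/2$, $2\le p<\infty$ and $N\ge1$. Then the vector of symmetrized Riesz-Jacobi transforms $(\mathbb D^{\n}\mathbb J_{(d)}^{-N/2})_{|\n|=N}$ is bounded on $L^p(\mu_{\alpha,\beta}^{\otimes d})$, with a bound independent of $d$.
\end{cor}

\begin{proof}
Let $d=1$ and $L=-\mathbb D^2$. Trigonometric polynomials are a core for its form. Integration by parts gives
$$
\En(f,f)=\int\big((f')^2+Vf_{\rm odd}^2\big)\,d\mu_{\alpha,\beta},\qquad
V=-c'=\frac a{2\sin^2\frac\theta2}+\frac b{2\cos^2\frac\theta2}\ge0 .
$$
This is a Dirichlet form with $\Gamma(f)=(f')^2+Vf_{\rm odd}^2$. Since $c^2\le2\max(a,b)V$, a constant multiple of $\mathbb D$ defines a system. By \cite[Theorem 2.1]{La}, $\mathbb D\mathbb J^{-1/2}$ is bounded on $L^p$. The spectral gap makes $L^{-1/2}$ bounded on the functions in $L^p$ with mean zero, so by \eqref{shift} the same is true of $\mathbb J^{1/2}L^{-1/2}$. Hence $\mathbb DL^{-1/2}$ is bounded on $L^p$. Apply Theorem \ref{thm:main}, and then \eqref{shift} to replace $L^{-N/2}$ by $(L+d\lambda_0)^{-N/2}$ on the product.
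\end{proof}

In the following examples the systems are local, and no lower curvature bound is available in general. In each of them Theorem \ref{thm:main} bounds $\R_N$ and $\mathcal G_{M,N}$ independently of $d$.
\begin{itemize}
\item[(a)] Jacobi polynomial expansions with any $\alpha,\beta>-1$ and Laguerre polynomial expansions with any $\alpha>-1$, for $1<p<\infty$. The parameters of the factors are taken from a fixed finite set. The one-dimensional estimates are in \cite{NSS} (use the spectral gap as above) and \cite{Mu}.
\item[(b)] The operators $-\sum_i\partial_i(a_i(x_i)\partial_i)$ on $\mathbb R^d$, for $1<p<\infty$, with $D_i=\sqrt{a_i}\,\partial_i$. Here the $a_i$ are merely measurable and $\kappa\le a_i\le1/\kappa$ for a fixed $\kappa>0$. The one-dimensional estimate is in \cite{AMT}.
\item[(c)] The powers $\mathcal M^d$ of any complete Riemannian manifold $\mathcal M$, for exactly those $p$ for which the Riesz transform of $\mathcal M$ is assumed bounded. For the connected sum of two copies of $\mathbb R^n$, $n\ge3$, this is the range $1<p<n$ \cite{CCH}.
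\end{itemize}

Theorems \ref{thm:main} and \ref{thm:ros} will be deduced from the next two propositions.

\begin{prop}\label{prop:lp}
Let $2<p<\infty$. For a product of strict systems,
$$
\sum_{i=1}^d\big\|L_i^{1/2}L^{-1/2}F\big\|_p^p\lesssim\|F\|_p^p .
$$
\end{prop}

\begin{prop}\label{prop:two}
Let $2<p<\infty$ and $\delta>0$. Consider a product $X\times Y$ of two strict systems, with operators $L_x,D_x$ and $L_y,D_y$. Let $f\in\Dom(L_x+L_y)^{1/2}$, and assume that $u=|D_xf|$ and $v=|D_yf|$ belong to $L^p$. Then
$$
\|\min(u,v)\|_p\le\delta\|u+v\|_p+C_{p,\delta}\big(\|L_x^{1/2}f\|_p+\|L_y^{1/2}f\|_p\big).
$$
\end{prop}

Proposition \ref{prop:lp}, applied to the two factors given by $S$ and $S^c$, shows that for strict systems
\begin{equation}\label{LS}
\big\|L_S^{1/2}L^{-1/2}\big\|_{p\to p}\lesssim1 .
\end{equation}
By the spectral theorem and duality this holds for all $1<p<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:ros}]
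By \eqref{shift} we may assume that the systems are strict. We may also assume that the right-hand side is finite, and then $Df\in L^p$. Let $\gamma_i=|D_if|^2$, $\gamma_S=\sum_{i\in S}\gamma_i$ and $\gamma=|Df|^2$. Averaging over all subsets $S$ of $\{1,\ldots,d\}$, we get
$$
\tfrac14\gamma\big(\gamma-\max_i\gamma_i\big)\le\tfrac14\sum_{i\ne j}\gamma_i\gamma_j=\E_S\,\gamma_S\gamma_{S^c}\le\gamma\,\E_S\min(\gamma_S,\gamma_{S^c}).
$$
Thus $\gamma\le\max_i\gamma_i+4\E_S\min(\gamma_S,\gamma_{S^c})$. Minkowski's inequality in $L^{p/2}$ gives
$$
\|Df\|_p\le\Big\|\max_i|D_if|\Big\|_p+2\max_S\big\|\min(|D_Sf|,|D_{S^c}f|)\big\|_p .
$$
By Proposition \ref{prop:two} with $\delta=1/8$ and by \eqref{LS}, the last term is at most $\frac12\|Df\|_p+C_p\|L^{1/2}f\|_p$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace every $L_i$ by $L_i+\varepsilon$. By \eqref{shift} this at most doubles $K$. For $f\perp\ker L$ the modified $\R_Nf$ converge in $L^2$ to the original one as $\varepsilon\to0$, by the joint spectral theorem. The projection onto $\ker L$ is a contraction on $L^p$. So, by Fatou's lemma, it suffices to estimate $\R_N$ for the modified, strict systems.

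We first claim that for every nonempty $S$,
\begin{equation}\label{first}
\big\|D_SL_S^{-1/2}\big\|_{p\to p}\lesssim1+K .
\end{equation}
This is clear for $p=2$. For $p>2$ it is enough to consider the full set of indices. Let $f=L^{-1/2}F$ with $F\in L^2\cap L^p$. By Proposition \ref{prop:lp},
$$
\Big\|\max_i|D_if|\Big\|_p^p\le\sum_i\|D_if\|_p^p\le(2K)^p\sum_i\|L_i^{1/2}f\|_p^p\lesssim K^p\|F\|_p^p ,
$$
and Theorem \ref{thm:ros} gives \eqref{first}. For $p<2$ we use \cite[Theorem 5.1]{CJLL}, which states that the Riesz transform of a local system has $L^p$ norm at most $C_p$. A product of local systems is local, so this and \eqref{shift} give \eqref{first} with $K=0$.

Now write $\n=2\mathbf l+\e$ with $\e\in\{0,1\}^d$, so that $R^{\n}=R^{\e}R^{2\mathbf l}$. By \eqref{LS} the operators $\sum_i\pm L_iL^{-1}$ are uniformly bounded on $L^p$. By Khintchine's inequality, $(L_iL^{-1})_i$ is bounded from $L^p$ to $L^p(\ell^2)$. Iterating this with the aid of (F3), we see that $(R^{2\mathbf l})_{|\mathbf l|=l}$ has norm at most $C_p^l$.

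To treat $(R^{\e})_{|\e|=m}$, assign the indices independently and uniformly to $m$ classes $S_1,\ldots,S_m$. The support of a given $\e$ meets every class with probability $m!/m^m\ge e^{-m}$. The components with this property form the vector
$$
\prod_{j=1}^m\big(D_{S_j}L_{S_j}^{-1/2}\big)\prod_{j=1}^m\big(L_{S_j}^{1/2}L^{-1/2}\big),
$$
which is zero if some class is empty. Its norm is at most $(C_p(1+K))^m$, by \eqref{first}, \eqref{LS} and (F3). Averaging over the assignments gives a bound of the same form for $(R^{\e})_{|\e|=m}$. Summing over $2l+m=N$ we obtain the estimate for $\R_N$. The estimate for $\mathcal G_{M,N}$ follows from it by \eqref{G}, (F3) and (F2).
\end{proof}

Proposition \ref{prop:lp} is proved in Section \ref{sec:mart}, and Proposition \ref{prop:two} in Section \ref{sec:grad}.

\section{Martingale inequalities}\label{sec:mart}

Let $T_1^x,\ldots,T_n^x$ be commuting symmetric sub-Markovian operators on $X$, and let $T_1^y,\ldots,T_n^y$ be such operators on $Y$. Put
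$$
Q_k^x=T_1^x\cdots T_k^x,\qquad Q_k^y=T_1^y\cdots T_k^y,\qquad Q_k=Q_k^xQ_k^y,\qquad Q_0^x=Q_0^y=I .
$$
We begin with a version of Rota's construction \cite{Rota}.

Since the spaces are standard, the operators are given by kernels. We first make these kernels Markov. Fix $\Lambda\ge1$. For each $k$ attach to $X$ a copy $X^{(k)}$ of it, with the measure $\Lambda(1-T_k^x1)\mu$. At step $k$, a point $x\in X$ moves according to $T_k^x$, and with the remaining probability it goes to its twin in $X^{(k)}$. A point of $X^{(k)}$ goes to its twin in $X$ with probability $1/\Lambda$, and otherwise stays. The other copies do not move. This kernel is symmetric and Markov. We treat $Y$ in the same way, and extend functions on $X\times Y$ by zero.

Each copy is used at one step only. Hence, when the first $k$ new kernels are applied to a function $g$ on $X$, in any order, the result equals $Q_k^xg$ on $X$. On the copies its $L^r$ norm is at most $C_n\Lambda^{1/r-1}\|g\|_r$.

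Let $(\xi_k)_{k=0}^n$ and $(\eta_k)_{k=0}^n$ be independent chains with the new kernels, started from the reference measures. They define a $\sigma$-finite measure $\PP$ on pairs of paths, and $\E$ denotes the integral against it. Put $\zeta=(\xi_0,\eta_0)$, and identify a function $g$ with $g(\zeta)$. Let $\E_{a,b}$ be the conditional expectation with respect to
$$
\F_{a,b}=\sigma(\xi_a,\ldots,\xi_n;\ \eta_b,\ldots,\eta_n).
$$
By the symmetry of the kernels, for $g$ on $X\times Y$,
\begin{equation}\label{rota}
\E_{a,b}\,g=Q_a^xQ_b^yg(\xi_a,\eta_b)\qquad\text{on }\{(\xi_a,\eta_b)\in X\times Y\}.
\end{equation}
On the complementary event, $\E_{a,b}\,g$ tends to $0$ in $L^r$ norm as $\Lambda\to\infty$, provided that $g\in L^r$ and $r>1$. The operators $\E_{a,0}$ and $\E_{0,b}$ commute, their product is $\E_{a,b}$, and $\F_{0,b}$ and $\F_{a,0}$ are conditionally independent given $\F_{a,b}$.

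We shall advance the two chains alternately. For $0\le j\le 2n$ put
$$
a_j=\lceil j/2\rceil,\qquad b_j=\lfloor j/2\rfloor,\qquad \F_{(j)}=\F_{a_j,b_j},\qquad \E_{(j)}=\E_{a_j,b_j}.
$$
The $\sigma$-algebras $\F_{(j)}$ decrease. The inequalities of Doob and Burkholder \cite{Bu} apply, as one sees by conditioning on $(\xi_n,\eta_n)$.

The following lemma is the core of the paper.

\begin{lem}\label{lem:key}
Let $2<p<\infty$ and $\delta>0$. Let $u,v,H,h_0,\ldots,h_{n+1},e_0,\ldots,e_n$ be nonnegative functions in $L^p(X\times Y)$, with $h_0=0$ and $h_{n+1}=u+v$. Assume that for $0\le k\le n$,
\begin{gather}
u\le(Q_k^y)^2u+h_k,\qquad v\le(Q_k^x)^2v+h_k,\label{sub}\\
Q_k(h_{k+1}^2)\le Q_k(H^2)+e_k^2.\label{sharp}
\end{gather}
Then, with a constant independent of $n$,
$$
\|\min(u,v)\|_p\le\delta\|u+v\|_p+C_{p,\delta}\Big[\|H\|_p+\Big(\sum_k\|e_k\|_p^p\Big)^{1/p}\Big].
$$
\end{lem}

\begin{proof}
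Define
$$
u_k=\E_{0,k}u,\qquad v_k=\E_{k,0}v,\qquad w=\max_k\max(u_k,v_k),\qquad h^{\#}=\max_j\big(\E_{(j)}h_{b_j+1}^2\big)^{1/2}.
$$
By Doob's inequality, $\|w\|_p\lesssim\|u+v\|_p$. By \eqref{rota} and \eqref{sharp}, $\E_{k,k}h_{k+1}^2$ is at most $\E_{k,k}H^2$ plus a function whose $L^{p/2}$ norm is at most $\|e_k\|_p^2+o(1)$ as $\Lambda\to\infty$. The same holds with $\E_{k+1,k}$ in place of $\E_{k,k}$, by further conditioning. Hence Doob's inequality in $L^{p/2}$ gives
\begin{equation}\label{hsharp}
\|h^\#\|_p\lesssim\|H\|_p+\Big(\sum_k\|e_k\|_p^p\Big)^{1/p}+o(1),\qquad\Lambda\to\infty .
\end{equation}
Fix a large number $m$, put $\rho=m^{-3}$, and for $\lambda>0$ let $\Omega=\{\min(u,v)>4\lambda\}\subset X\times Y$. We estimate its measure $|\Omega|$ in three steps.

\emph{Step 1: choice of a scale.} For $z\in\Omega$ let $k(z)$ be the largest $k\le n$ with $h_k(z)\le\lambda$. Then
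\begin{equation}\label{last}
h_k(z)>\lambda\qquad\text{for } k(z)<k\le n+1 .
\end{equation}
Let $\PP_z$ and $\E_z$ refer to the chains started at $\zeta=z$. By \eqref{rota} and positivity, $\E_zu_k\ge(Q_k^y)^2u(z)$. So \eqref{sub} gives $\E_zu_{k(z)}\ge3\lambda$, and likewise $\E_zv_{k(z)}\ge3\lambda$.

Let $\Omega'$ be the set of $z\in\Omega$ with $\E_z[w;\,w>m\lambda]\le\lambda$. Then $|\Omega\setminus\Omega'|\le\lambda^{-1}\E[w;\,w>m\lambda]$. For $z\in\Omega'$ we have
$$
3\lambda\le\E_zu_{k(z)}\le\lambda+m\lambda\,\PP_z(u_{k(z)}>\lambda)+\lambda ,
$$
so $\PP_z(u_{k(z)}>\lambda)\ge1/m$, and the same is true for $v$. Under $\PP_z$ the variable $u_k$ depends only on the chain $\eta$, and $v_k$ only on the chain $\xi$. They are therefore independent, and
\begin{equation}\label{step1}
|\Omega|\le\lambda^{-1}\E[w;\,w>m\lambda]+m^2\,\PP(\mathcal A),
\end{equation}
where $\kappa=k(\zeta)$ and $\mathcal A=\{\zeta\in\Omega,\ u_\kappa>\lambda,\ v_\kappa>\lambda\}$.

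\emph{Step 2: a stopping time.} Let $\mathcal W=\{w>\lambda\}$ and $\omega_j=\E_{(j)}\mathbf 1_{\mathcal W}$. On the event $\mathcal W^*=\{\max_j\omega_j>\rho\}$, let $\sigma$ be the largest $j$ with $\omega_j>\rho$. Then $\{\sigma=j\}\in\F_{(j)}$, $\mathcal A\subset\mathcal W\subset\mathcal W^*$, and $\PP(\mathcal W^*)\le\PP(\mathcal W)/\rho$.

On the part of $\mathcal A$ where $\kappa\le b_\sigma$ we have $h_{b_\sigma+1}>\lambda$, by \eqref{last}. Therefore
\begin{align}
\PP(\mathcal A,\ \kappa\le b_\sigma)&\le\lambda^{-2}\sum_j\E\big[h_{b_j+1}^2;\,\sigma=j\big]\le\lambda^{-2}\E\big[(h^\#)^2;\,\mathcal W^*\big]\label{step2}\\
&\le\rho\,\PP(\mathcal W)+\lambda^{-2}\E\big[(h^\#)^2;\,h^\#>\rho\lambda\big].\nonumber
\end{align}

\emph{Step 3: independence.} Consider the part of $\mathcal A$ where $\sigma=j$ and $\kappa>b_j$. Here $j<2n$ and $\kappa\ge b_j+1=a_{j+1}\ge b_{j+1}$. So this part is contained in $\{\sigma=j\}\cap\mathcal U_j\cap\mathcal V_j$, where
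$$
\mathcal U_j=\Big\{\max_{k\ge b_{j+1}}u_k>\lambda\Big\}\in\F_{0,b_{j+1}},\qquad
\mathcal V_j=\Big\{\max_{k\ge a_{j+1}}v_k>\lambda\Big\}\in\F_{a_{j+1},0}.
$$
Both events are subsets of $\mathcal W$, and they are conditionally independent given $\F_{(j)}$.

Only one of the two indices changes between $j$ and $j+1$. If it is the second one, then $\E_{(j)}\mathbf 1_{\mathcal U_j}=\E_{(j+1)}\mathbf 1_{\mathcal U_j}\le\omega_{j+1}$ and $\E_{(j)}\mathbf 1_{\mathcal V_j}\le\omega_j$. If it is the first one, the roles of $\mathcal U_j$ and $\mathcal V_j$ are interchanged. In both cases $\E_{(j)}\mathbf 1_{\mathcal U_j\cap\mathcal V_j}\le\omega_{j+1}\omega_j$. Since $\omega_{j+1}\le\rho$ on $\{\sigma=j\}$, we obtain
\begin{equation}\label{step3}
\PP(\mathcal A,\ \kappa>b_\sigma)\le\rho\sum_j\E[\omega_j;\,\sigma=j]=\rho\,\PP(\mathcal W).
\end{equation}

Combining \eqref{step1}, \eqref{step2} and \eqref{step3}, we arrive at
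$$
|\Omega|\le\lambda^{-1}\E[w;\,w>m\lambda]+2m^{-1}\PP(w>\lambda)+m^2\lambda^{-2}\E\big[(h^\#)^2;\,h^\#>\rho\lambda\big].
$$
Integrate this against $p\lambda^{p-1}d\lambda$. Since $p>2$,
$$
\|\min(u,v)\|_p^p\lesssim\big(m^{1-p}+m^{-1}\big)\|w\|_p^p+m^2\rho^{2-p}\|h^\#\|_p^p .
$$
It remains to take $m$ large in terms of $p$ and $\delta$, use \eqref{hsharp}, and let $\Lambda\to\infty$.
\end{proof}

In the next lemma the operator is realized as the projection of a martingale transform. This is a classical device; compare \cite{BB}.

\begin{lem}\label{lem:T}
Let $A$ and $B$ be the operators of two strict systems on $X$ and $Y$, and let $T=A(A+B)^{-1}$. If $2<p<\infty$, $F\in L^2(X\times Y)$ and $|F|\le1$, then
$$
\|TF\|_p^p\lesssim\langle TF,F\rangle .
$$
\end{lem}

\begin{proof}
Use the construction above with $T_k^x=e^{-hA/2}$ and $T_k^y=e^{-hB/2}$, $h>0$. Let $F_j=\E_{(j)}F$. For $0\le j<2n$ put $d_j=F_j-F_{j+1}$ if $j$ is even, and $d_j=0$ if $j$ is odd. Define
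$$
Z=\sum_jd_j,\qquad \Sigma_i=\sum_{j\ge i}d_j^2,\qquad\Sigma=\Sigma_0 .
$$
By orthogonality, $\E_{(i)}\sum_{j\le i}d_j^2\le d_i^2+\E_{(i)}F^2\le5$. For an integer $l\ge1$,
$$
\Sigma^{l+1}\le(l+1)\sum_j\Sigma_j^l\,d_j^2=(l+1)\sum_i\big(\Sigma_i^l-\Sigma_{i+1}^l\big)\sum_{j\le i}d_j^2 .
$$
The factor in parentheses is nonnegative and $\F_{(i)}$-measurable. Hence $\E\Sigma^{l+1}\le5(l+1)\E\Sigma^l$, which is the usual energy inequality. Since $\Sigma^{p/2}\le\Sigma+\Sigma^l$ for $l\ge p/2$, we get $\E\Sigma^{p/2}\lesssim\E\Sigma$. By Burkholder's inequality,
$$
\big\|\E[Z\mid\zeta]\big\|_p^p\le\|Z\|_p^p\lesssim\E\Sigma=\|Z\|_2^2=\sum_{k<n}\big(\|F_{2k}\|_2^2-\|F_{2k+1}\|_2^2\big).
$$
Let $\Lambda\to\infty$. By \eqref{rota} and the remark following it, $\E[F_j\mid\zeta]$ converges in $L^2(X\times Y)$ to $e^{-ha_jA-hb_jB}F$, and $\|F_j\|_2^2$ converges to the inner product of this function with $F$. So, by Fatou's lemma, the assertion holds with $T$ replaced by
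$$
\sum_{k<n}e^{-kh(A+B)}\big(I-e^{-hA}\big).
$$
These operators converge strongly on $L^2$ to $T$ as $n\to\infty$ and then $h\to0$. Another use of Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lp}]
We may assume that $d\ge2$. For $s\ge1$ let $T_{i,s}=sL_i\big(sL_i+\sum_{j\ne i}L_j\big)^{-1}$. By the joint spectral theorem, $T_{i,s}\le sL_iL^{-1}$ and
$$
L_i^{1/2}L^{-1/2}=\frac1\pi\int_1^\infty T_{i,s}\,\frac{ds}{s\sqrt{s-1}} .
$$
Let $F$ be the indicator of a set of finite measure. Lemma \ref{lem:T} gives
$$
\sum_i\|T_{i,s}F\|_p^p\lesssim s\sum_i\langle L_iL^{-1}F,F\rangle=s\|F\|_2^2=s\|F\|_p^p .
$$
The function $s^{1/p-1}(s-1)^{-1/2}$ is integrable on $(1,\infty)$, because $p>2$. By Minkowski's inequality, the required estimate holds for indicators. Thus $F\mapsto(L_i^{1/2}L^{-1/2}F)_i$, viewed as a map into functions on $\{1,\ldots,d\}\times X_1\times\ldots\times X_d$, is of restricted type $(p,p)$ for every $2<p<\infty$. The Marcinkiewicz interpolation theorem for restricted types completes the proof.
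\end{proof}

\section{Gradient estimates}\label{sec:grad}

In this section we verify the assumptions of Lemma \ref{lem:key}. We first work with a single system. Fix $t_0>0$, and for $j\in\mathbb Z$ and $k\ge1$ put
$$
t_j=4^jt_0,\qquad r_j=\sqrt{t_j},\qquad T_j=(I+t_jL)^{-1},\qquad Q_k=T_1\cdots T_k .
$$
All the estimates below are uniform in $t_0$. We start with an inequality of Caccioppoli type.

\begin{lem}\label{lem:cacc}
If $k\ge1$, $j\le k$ and $G\in L^2$, then
$$
Q_k\Gamma(r_jT_jG)\le\tfrac12Q_k(G^2).
$$
\end{lem}

\begin{proof}
Both sides are continuous maps from $L^2$ to $L^1$, so we may assume that $G$ is bounded. Let $g=r_jT_jG$ and $W=Q_k\phi$, where $0\le\phi\in L^1\cap L^\infty$. Then $t_kLW=Q_{k-1}\phi-W\ge-W$. By \eqref{cdc},
$$
\int W\Gamma(g)\,d\mu=\int WgLg\,d\mu-\frac12\int g^2LW\,d\mu\le\int W\Big(gLg+\frac{g^2}{2t_k}\Big)d\mu .
$$
The expression in parentheses is at most $T_jG\,(G-T_jG)+\frac12(T_jG)^2\le\frac12G^2$. Since $\phi$ is arbitrary and $Q_k$ is symmetric, the lemma follows.
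\end{proof}

The interaction of two different scales is measured by the bilinear operator
$$
B_{ijk}(G,G')=Q_k\big[\Gamma(g,g')-gLg'\big],\qquad g=r_iT_iG,\quad g'=r_jT_jG' .
$$

\begin{lem}\label{lem:bil}
Let $2<p<\infty$. There is $\vartheta=\vartheta(p)>0$ such that for $i\le j\le k$, $k\ge1$,
$$
\|B_{ijk}(G,G')\|_{p/2}\lesssim2^{\vartheta(i-k)}\|G\|_p\|G'\|_p .
$$
\end{lem}

\begin{proof}
Note that
\begin{equation}\label{gLg}
gLg'=2^{i-j}\,T_iG\,(G'-T_jG').
\end{equation}
By the Cauchy-Schwarz inequality and Lemma \ref{lem:cacc},
$$
|Q_k\Gamma(g,g')|\le\tfrac12\big(Q_k(G^2)\big)^{1/2}\big(Q_k(G'^2)\big)^{1/2}.
$$
Hence for all $s_1,s_2\in[2,\infty]$ and $1/s=1/s_1+1/s_2$,
\begin{equation}\label{nogain}
\|B_{ijk}(G,G')\|_s\le3\|G\|_{s_1}\|G'\|_{s_2}.
\end{equation}
Next, let $G,G',\phi\in L^1\cap L^\infty$ and $W=Q_k\phi$. Adding \eqref{cdc} to the same identity with $W$ and $f$ interchanged, we obtain the Leibniz rule
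$$
\En(Wg,g')=\int W\,\Gamma(g,g')\,d\mu+\int g\,\Gamma(W,g')\,d\mu .
$$
Since $\En(Wg,g')=\int WgLg'\,d\mu$, it follows that
$$
\Big|\int\phi\,B_{ijk}(G,G')\,d\mu\Big|=\Big|\int g\,\Gamma(W,g')\,d\mu\Big|\le\|g\|_\infty\,\En(W,W)^{1/2}\,\En(g',g')^{1/2}.
$$
By the spectral theorem, the right-hand side is at most $r_i\|G\|_\infty\cdot r_k^{-1}\|\phi\|_2\cdot\|G'\|_2$. Thus
\begin{equation}\label{gain}
\|B_{ijk}(G,G')\|_2\le2^{i-k}\|G\|_\infty\|G'\|_2 .
\end{equation}
Take $\vartheta=\frac12\min(2/p,1-2/p)$, and define $s_1,s_2$ by
$$
\frac1p=\frac{1-\vartheta}{s_1},\qquad\frac1p=\frac\vartheta2+\frac{1-\vartheta}{s_2}.
$$
Then $s_1,s_2\in[2,\infty)$. Complexify $B_{ijk}$ and interpolate between \eqref{nogain} and \eqref{gain} by the bilinear Riesz-Thorin theorem. This gives the claim.
\end{proof}

For $f\in\mathcal D$ we introduce
$$
G_j=\tfrac34r_j^{-1}(I-T_{j+1})f,\qquad\mathcal S=\Big(\sum_{j\in\mathbb Z}\big(G_j^2+(T_jG_j)^2\big)\Big)^{1/2}.
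$$
We have $G_j=\psi(t_jL)L^{1/2}f$ with $\psi(z)=3\sqrt z/(1+4z)$. So (F2) gives
\begin{equation}\label{S}
\|\mathcal S\|_p\lesssim\|L^{1/2}f\|_p .
\end{equation}

\begin{lem}\label{lem:fine}
Let $2<p<\infty$, $f\in\mathcal D$ and $L^{1/2}f\in L^p$. There are functions $E_k\ge0$ such that
$$
Q_k\Gamma(f-T_kf)\lesssim Q_k(\mathcal S^2)+E_k^2\quad(k\ge1),\qquad\sum_{k\ge1}\|E_k\|_p^p\lesssim\|L^{1/2}f\|_p^p .
$$
\end{lem}

\begin{proof}
Let $f_j=(T_j-T_{j+1})f$. The resolvent identity gives $f_j=r_jT_jG_j$. Moreover $f-T_kf=\sum_{j<k}f_j$, with convergence in the form norm. Expanding $\Gamma$ bilinearly and using \eqref{gLg}, we get
$$
Q_k\Gamma(f-T_kf)\le2Q_k\Big(\sum_{i\le j}2^{i-j}|T_iG_i|\,|G_j-T_jG_j|\Big)+2E_k^2,
$$
where $E_k^2=\sum_{i\le j<k}|B_{ijk}(G_i,G_j)|$. The sum in parentheses is at most a constant times $\mathcal S^2$. For $i\le j$ we have $i-k\le\frac12(i-k)+\frac12(j-k)$, so Lemma \ref{lem:bil} yields
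$$
\|E_k\|_p\lesssim\sum_{j<k}2^{\vartheta(j-k)/2}\|G_j\|_p .
$$
By Young's inequality for sequences and \eqref{S},
$$
\sum_k\|E_k\|_p^p\lesssim\sum_j\|G_j\|_p^p\le\|\mathcal S\|_p^p\lesssim\|L^{1/2}f\|_p^p .
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We may assume that $A_f:=\|L_x^{1/2}f\|_p+\|L_y^{1/2}f\|_p$ is finite. Both $(L_x,D_x)$ and $(L_y,D_y)$ are systems on $X\times Y$. We apply the notation and the lemmas of this section to each of them, and mark the resulting objects with $x$ or $y$. From now on $Q_k=Q_k^xQ_k^y$, as in Section \ref{sec:mart}.

Let $M^x$ and $M^y$ be the maximal operators from (F1). A product of resolvents of $L_y$ is an average of the semigroup, and hence it is dominated by $M^y$. Fix $n\ge2$ and define
$$
h_k=\big|D_x\big(f-(Q_k^y)^2f\big)\big|+\big|D_y\big(f-(Q_k^x)^2f\big)\big|,\qquad0\le k\le n,
$$
and $h_{n+1}=u+v$. Since $D_x$ commutes with $Q_k^y$, and $D_y$ with $Q_k^x$, these functions are in $L^p$ and \eqref{sub} holds.

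We verify \eqref{sharp} for $1\le k<n$. By symmetry it is enough to treat the first term of $h_{k+1}$. Write $P=(Q_{k+1}^y)^2$ and $g=f-Pf$, and split
$$
g=T_k^xg+(I-P)(f-T_k^xf).
$$
We have
$$
g=(I+Q_{k+1}^y)\sum_{j=1}^{k+1}Q_{j-1}^y(I-T_j^y)f,\qquad\big|(I-T_j^y)f\big|\le\tfrac43r_{j-1}\mathcal S_y .
$$
Therefore $|g|\le6r_kM^y\mathcal S_y$. Lemma \ref{lem:cacc}, applied to $G=g/r_k$, gives
$$
Q_k^x|D_xT_k^xg|^2\lesssim Q_k^x\big((M^y\mathcal S_y)^2\big).
$$
For the second part of $g$ we use that $P$ is sub-Markovian and commutes with $D_x$ and $Q_k^x$. By Jensen's inequality and Lemma \ref{lem:fine},
\begin{align*}
Q_k^x\big|D_x(I-P)(f-T_k^xf)\big|^2&\le2(I+P)\,Q_k^x\Gamma_x(f-T_k^xf)\\
&\lesssim Q_k^x\big(M^y(\mathcal S_x^2)\big)+(I+P)\big((E_k^x)^2\big).
\end{align*}
Apply $Q_k^y$ to the last two estimates, and add the analogous ones with $x$ and $y$ interchanged. This proves \eqref{sharp} for $1\le k<n$, with
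$$
H^2=C_p\big[(M^y\mathcal S_y)^2+M^y(\mathcal S_x^2)+(M^x\mathcal S_x)^2+M^x(\mathcal S_y^2)\big]
$$
and with functions $e_k$ satisfying $\|e_k\|_p\lesssim\|E_k^x\|_p+\|E_k^y\|_p$. By (F1) on $L^p$ and $L^{p/2}$, \eqref{S} and Lemma \ref{lem:fine},
$$
\|H\|_p+\Big(\sum_{1\le k<n}\|e_k\|_p^p\Big)^{1/p}\lesssim A_f .
$$

For the two remaining values of $k$, condition \eqref{sharp} holds trivially with
$$
e_0=h_1,\qquad e_n=\big(Q_n((u+v)^2)\big)^{1/2}.
$$
Since the systems are strict, $\|Q_n\|_{p/2\to p/2}\to0$ as $n\to\infty$. Thus $\|e_n\|_p\to0$ for each fixed $t_0$. Furthermore, $D_xf$ and $D_yf$ are in $L^p$, and the resolvents tend strongly to the identity on Hilbert space valued $L^p$. Thus $\|e_0\|_p\to0$ as $t_0\to0$.

Lemma \ref{lem:key} now gives
$$
\|\min(u,v)\|_p\le\delta\|u+v\|_p+C_{p,\delta}\big(A_f+\|e_0\|_p+\|e_n\|_p\big).
$$
Letting first $n\to\infty$ and then $t_0\to0$, we obtain the proposition.
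\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:ros}.

\end{document}
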